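\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Classical and Consecutive Wilf Equivalences in Rooted Forests via Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pattern occurs in a rooted labeled forest if it occurs among the labels of a path leading away from a root. Garg and Peng proved two equivalence theorems for such patterns. The first says that a set of classical patterns, each ending with its two largest entries in increasing order, is forest-shape-Wilf equivalent to the set obtained by interchanging those entries. The second says that the consecutive patterns $1324$ and $1423$ are strong-c-forest-Wilf equivalent. We give a short, self-contained proof of each. For the first, we reflect the rank of each label once within its subtree. For the second, we replace the cluster method with an explicit involution on forests that exchanges the numbers of consecutive instances of the two patterns. This also answers a question of Garg and Peng.
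\end{abstract}

\maketitle

\section{Introduction}
In this paper we give short proofs of the two main equivalence theorems of Garg and Peng \cite{gp} on patterns in rooted forests. Pattern avoidance in unordered rooted labeled forests was introduced by Anders and Archer \cite{aa}. They extended the Simion--Schmidt bijection \cite{ss} to show that $123$ and $132$ are avoided by equally many forests, a fact that also follows from work of Hopkins and Weiler on posets \cite{hw}.

For permutations, the equivalence of $123$ and $132$ was extended to longer patterns by West \cite{west}, and further by Backelin, West, and Xin \cite{bwx} using transversals of Young diagrams. Garg and Peng defined a forest version of these diagrams, which we recall in Section~\ref{sec:prelim}, and obtained the following result.

\begin{theorem}[{\cite[Theorem~1.3]{gp}}]\label{thm:classical}
For $1\le i\le m$, let $k_i\ge 2$ and $\sigma_i\in\mathcal{S}_{k_i-2}$. Let $\tau_i$ be the word $\sigma_i$ followed by $k_i-1,k_i$, and let $\widetilde\tau_i$ be the word $\sigma_i$ followed by $k_i,k_i-1$. Then $\{\tau_1,\dots,\tau_m\}$ is forest-shape-Wilf equivalent to $\{\widetilde\tau_1,\dots,\widetilde\tau_m\}$.
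\end{theorem}

This contains their equivalence for single patterns on a fixed forest \cite[Theorem~1.2]{gp}. Their proof has two stages, modeled on \cite{bwx}. The patterns $12$ and $21$ are handled by iterating two operations on transversals and showing that the iterations terminate and undo each other. A coloring argument then reduces the general case to this one on a smaller diagram. Our proof has one stage. We define one involution for each vertex, check that it exchanges two statistics at that vertex and preserves them at all others, and compose these involutions in any order.

The second theorem concerns consecutive patterns.

\begin{theorem}[{\cite[Theorem~1.6]{gp}}]\label{thm:consecutive}
For all $n,m\ge 0$, there are as many forests on $[n]$ with exactly $m$ consecutive instances of $1324$ as with exactly $m$ consecutive instances of $1423$.
\end{theorem}

The proof in \cite{gp} extends the Goulden--Jackson cluster method \cite{gj} to forests, decomposes clusters into ``nice trees'' and nice trees into ``twigs,'' constructs an involution on collections of twigs, and returns to forests through a series of recurrences. Ren \cite{ren} later found an infinite family of consecutive equivalences, again using the cluster method. We know of no earlier proof of Theorem~\ref{thm:consecutive} that avoids clusters. We prove the following stronger statement directly, which supplies the bijection requested in \cite[Question~7.4]{gp}.

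\begin{theorem}\label{thm:involution}
There is an explicit involution $\Phi$ on the set of forests on $[n]$ that, for every $c\in[n]$, exchanges the number of consecutive instances of $1324$ with third label $c$ and the number of consecutive instances of $1423$ with third label $c$.
\end{theorem}

Our proofs rely on no earlier results, but they do use earlier ideas. The reflection in Section~\ref{sec:classical} is a symmetric form of the shuffle and antishuffle of \cite[Section~4]{gp}, which build on \cite{aa,west} and are used there for a single pattern without a diagram. Our thresholds play the role of the special vertices of \cite{gp} and of the coloring in \cite{bwx,gp}. Changing one label while keeping the relative order of the labels below it is also a standard step in counting inversions of forests; see for instance \cite{grady}. In Section~\ref{sec:consecutive}, a pivot together with its larger children corresponds to a twig of \cite{gp}, and the twig involution likewise reverses orders starting from the largest parent label. The new ingredient there is the switch, which lets us act on arbitrary forests. Finally, exchanging two statistics by reflecting ranks is familiar from crossings and nestings, as in the involution of Kasraoui and Zeng \cite{kz}.

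Section~\ref{sec:prelim} collects the definitions. We prove Theorem~\ref{thm:classical} in Section~\ref{sec:classical}, and Theorems~\ref{thm:consecutive} and~\ref{thm:involution} in Section~\ref{sec:consecutive}. These two sections are independent. We do not revisit the enumerative recurrences of \cite{gp} or its necessary condition on first entries.

\section{Preliminaries}\label{sec:prelim}
We write $\mathcal{S}_k$ for the set of permutations of $[k]=\{1,\dots,k\}$, so $\mathcal{S}_0$ consists of the empty pattern. All forests are rooted and unordered. A vertex counts as its own ancestor and descendant, and the word \textit{strict} excludes this case. The descendants of $v$ form the \textit{subtree} of $v$. A \textit{forest on $[n]$} is a forest whose vertices are labeled bijectively by $[n]$.

A \textit{chain} is a sequence of vertices, each a strict ancestor of the next. An \textit{instance} of $\sigma\in\mathcal{S}_k$ is a chain $v_1,\dots,v_k$ whose labels are ordered like $\sigma(1),\dots,\sigma(k)$. It is \textit{consecutive} if each vertex is the parent of the next. Two patterns are \textit{strong-c-forest-Wilf equivalent} if, for every $n$, their numbers of consecutive instances have the same distribution over the forests on $[n]$.

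Now fix a forest $F$ with vertex set $V$. Choose positive integers $\lambda(v)$ for $v\in V$ such that $\lambda(u)\ge\lambda(v)$ whenever $u$ is a descendant of $v$. The set of cells
\[Y=\{(r,v): v\in V,\ 1\le r\le\lambda(v)\}\]
is a \textit{forest-Young diagram}, in which $(r,v)$ lies in row $r$ and column $v$. A \textit{transversal} fills $Y$ with $0$'s and $1$'s so that there is exactly one $1$ in every column and every nonempty row.

The matrix of $\sigma\in\mathcal{S}_k$ has its $1$'s in the positions $(k+1-\sigma(j),j)$. A transversal \textit{contains} $\sigma$ if there are rows $r_1<\dots<r_k$ and a chain $v_1,\dots,v_k$ such that all $k^2$ cells $(r_i,v_j)$ belong to $Y$ and their entries form this matrix. It \textit{avoids} a set of patterns if it contains none of them. Two sets are \textit{forest-shape-Wilf equivalent} if, in every forest-Young diagram, they are avoided by equally many transversals. When $\lambda(v)=|V|$ for all $v$, this compares the labelings of $F$ that avoid the two sets in the ordinary sense.

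\section{Forest-shape-Wilf equivalences}\label{sec:classical}
In this section we fix patterns $\sigma_i,\tau_i,\widetilde\tau_i$ as in Theorem~\ref{thm:classical} and a diagram $Y$ on a forest with $n$ vertices. We may assume that $Y$ has exactly $n$ nonempty rows, since otherwise it has no transversals.

\subsection{Labelings and thresholds}
Put $h(v)=n-\lambda(v)$, so that $h$ weakly decreases from parent to child. Encode a transversal by setting $w(v)=n+1-r$ when the cell $(r,v)$ holds a $1$. Transversals then become the bijections $w\colon V\to[n]$ with $w(v)>h(v)$ for all $v$, which we call \textit{admissible labelings}.

Call an instance $v_1,\dots,v_k$ \textit{valid} if all its labels exceed $h(v_1)$. The empty chain is a valid instance of the empty pattern. The first column of a chain is its shortest, so a transversal contains a pattern exactly when $w$ has a valid instance of it.

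\begin{definition}
The \textit{threshold} $\theta_w(v)$ is the minimum of
\[\max\{h(v),w(u_1),\dots,w(u_\ell)\}\]
over all valid instances $u_1,\dots,u_\ell$ of any of $\sigma_1,\dots,\sigma_m$ that consist of strict ancestors of $v$. It is $\infty$ if there are none. With $u$ ranging over the strict descendants of $v$, let
\[a_w(v)=|\{u:\theta_w(v)<w(v)<w(u)\}|,\qquad b_w(v)=|\{u:\theta_w(v)<w(u)<w(v)\}|.\]
\end{definition}

Since $h$ weakly decreases and the set of strict ancestors grows as we descend,
\begin{equation}\label{eq:monotone}
h(u)\le\theta_w(u)\le\theta_w(v)\qquad\text{whenever $u$ is a descendant of $v$.}
\end{equation}

\begin{lemma}\label{lem:avoid}
The transversal encoded by $w$ avoids $\{\tau_1,\dots,\tau_m\}$ if and only if $a_w$ is identically zero. It avoids $\{\widetilde\tau_1,\dots,\widetilde\tau_m\}$ if and only if $b_w$ is identically zero.
\end{lemma}

\begin{proof}
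Let $u$ be a strict descendant of $v$, and let $x=\min\{w(v),w(u)\}$. A chain $u_1,\dots,u_\ell,v,u$ is a valid instance of $\tau_i$ or $\widetilde\tau_i$ exactly when $u_1,\dots,u_\ell$ is a valid instance of $\sigma_i$ and
\[x>\max\{h(v),w(u_1),\dots,w(u_\ell)\}.\]
Indeed, for $\ell=0$ this inequality is the validity condition, while for $\ell>0$ the inequalities $x>h(u_1)\ge h(v)$ already follow from $x>w(u_1)$. Hence $v,u$ end a valid instance of some $\tau_i$ or $\widetilde\tau_i$ exactly when $x>\theta_w(v)$. The pattern is $\tau_i$ if $w(v)<w(u)$, and $\widetilde\tau_i$ otherwise.
\end{proof}

\subsection{Reflecting a vertex}
We now exchange the two statistics at a single vertex.

\begin{definition}\label{def:reflect}
The \textit{reflection} $R_v(w)$ of an admissible labeling $w$ at $v$ is defined as follows. If $w(v)\le\theta_w(v)$, then $R_v(w)=w$. Otherwise, let $x_1<\dots<x_q$ be the labels exceeding $\theta_w(v)$ in the subtree of $v$, where $w(v)=x_j$. Rearrange these labels among the $q$ vertices that carry them so that $v$ receives $x_{q+1-j}$ and the labels of the other $q-1$ vertices keep their relative order.
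\end{definition}

\begin{example}
Take the single pattern $\tau_1=123$, with $h=0$, on a path labeled $2,3,1,5,4$ from the root down. The thresholds are $\infty,2,2,1,1$. Reflecting at the second vertex gives $2,5,1,4,3$ and changes $(a,b)$ at that vertex from $(2,0)$ to $(0,2)$.
\end{example}

\begin{lemma}\label{lem:reflect}
The map $R_v$ is an involution on admissible labelings. It exchanges $a(v)$ with $b(v)$, and it preserves $a(u)$ and $b(u)$ for every $u\ne v$.
\end{lemma}

\begin{proof}
Let $t=\theta_w(v)$ and $w'=R_v(w)$. We may assume $w(v)>t$. Only labels exceeding $t$ move, and they stay in the subtree of $v$, where $h\le t$ by \eqref{eq:monotone}. So $w'$ is admissible.

No threshold changes. If $u$ is not a strict descendant of $v$, this holds because the strict ancestors of $u$ keep their labels. In particular, $\theta_{w'}(v)=t$. If $u$ is a strict descendant of $v$, then $\theta_w(u)$ and $\theta_{w'}(u)$ are both at most $t$ by \eqref{eq:monotone}. Both minima may therefore be taken over instances with all labels at most $t$, and such labels have not moved.

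It follows that $R_v(w')=w$. In the notation of Definition~\ref{def:reflect}, the pair $(a(v),b(v))$ changes from $(q-j,j-1)$ to $(j-1,q-j)$. If $u$ is outside the subtree of $v$, then the label of $u$ and the set of labels of its strict descendants are unchanged. If $u$ is a strict descendant of $v$, then the labels in the subtree of $u$ keep their relative order, and the same vertices have labels exceeding $\theta_w(u)$, because $\theta_w(u)\le t$. In both cases $a(u)$ and $b(u)$ are preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Compose the maps $R_v$, one for each vertex, in any fixed order. By Lemma~\ref{lem:reflect}, the result is a bijection on admissible labelings that exchanges the functions $a$ and $b$. By Lemma~\ref{lem:avoid}, it carries the transversals avoiding $\{\tau_1,\dots,\tau_m\}$ onto those avoiding $\{\widetilde\tau_1,\dots,\widetilde\tau_m\}$.
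\end{proof}

\section{Consecutive patterns in forests}\label{sec:consecutive}
In this section $F$ is a forest on $[n]$, and each vertex is named by its label. We write $p(v)$ for the parent of $v$, with $p(v)=\infty$ when $v$ is a root or $v=\infty$. Permutations of $[n]$ are understood to fix $\infty$. Edges are directed from parent to child. When we replace one end of an edge with another vertex, the new vertex takes over its role as parent or child.

\subsection{Pivots and switches}
Both $1324$ and $1423$ begin with the pattern $132$, which suggests the following definition.

\begin{definition}
A vertex $c$ is a \textit{pivot} if $p(p(c))<c<p(c)$. For a pivot $c$, let $B(c)$ be the set of neighbors of $c$ that exceed $c$, namely $p(c)$ and the children of $c$ larger than $c$. For any other vertex, let $B(c)=\varnothing$.
\end{definition}

The third vertex of a consecutive instance of either pattern is a pivot. For a pivot $c$, the instances with third vertex $c$ are the paths $p(p(c)),p(c),c,d$ with $d\in B(c)\setminus\{p(c)\}$. Their numbers are
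\begin{equation}\label{eq:counts}
|\{d\in B(c):d>p(c)\}|\ \text{ for } 1324,\qquad |\{d\in B(c):d<p(c)\}|\ \text{ for } 1423.
\end{equation}
Our aim is therefore to reverse the order of every set $B(c)$. We first treat one pivot.

\begin{definition}
Let $c$ be a pivot, and let $s\in\mathcal{S}_n$ fix every vertex outside $B(c)$. To \textit{switch at $c$ by $s$}, take each edge whose smaller end is at most $c$, and replace its larger end $v$ with $s(v)$.
\end{definition}

\begin{lemma}\label{lem:switch}
A switch turns $F$ into a forest on $[n]$ with the same pivots.
\end{lemma}

\begin{proof}
Write $B=B(c)$. Each vertex of $B$ exceeds $c$ and has a parent that is at most $c$. So the only edges meeting $B$ to which the switch does not apply are those from a vertex of $B$ to a child $z>c$. Such a $z$ is a sibling or a grandchild of $c$, so its subtree is disjoint from $B$. The switch thus amounts to cutting off these subtrees, renaming each remaining vertex $v$ as $s(v)$, and reattaching each $z$ to the vertex now named $p(z)$. The result is a forest, and its parent function $p'$ satisfies
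\[p'(v)=s(p(v))\quad\text{for }v\le c,\qquad\qquad p'(s(v))=p(v)\quad\text{for }v>c.\]

Suppose $v\le c$. Then $p'(v)=s(p(v))$, and $p'(p'(v))$ equals $p(p(v))$ if $p(v)>c$ and $s(p(p(v)))$ otherwise. Since $s$ only permutes vertices larger than $c$, it changes no comparison with $v$. So $v$ is a pivot of both forests or of neither.

Suppose $v>c$. For every $x>c$, the values $p(x)$ and $p'(x)$ are equal if $x\notin B$, and are both at most $c$ if $x\in B$. Taking $x=v$ shows that $v<p(v)$ if and only if $v<p'(v)$, and that $p(v)=p'(v)$ when these hold. In that case, taking $x=p(v)$ shows that $p(p(v))<v$ if and only if $p'(p'(v))<v$. Again $v$ is a pivot of both forests or of neither.
\end{proof}

\subsection{An involution exchanging $1324$ and $1423$}
We now combine switches at all the pivots. Every set $B(c)$ below is computed in the original forest $F$.

\begin{definition}\label{def:phi}
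Let $\pi_{n+1}\in\mathcal{S}_n$ be the identity. For $c=n,n-1,\dots,1$, obtain $\pi_c$ from the word $\pi_{c+1}(1)\cdots\pi_{c+1}(n)$ by sorting the entries in the positions $B(c)$ into decreasing order. To form $\Phi(F)$, take each edge of $F$, say with ends $u<v$, and replace $v$ with $\pi_u(v)$.
\end{definition}

Note that $\pi_c$ fixes $1,\dots,c$ for each $c\in[n]$. Hence $u<v$ implies $u<\pi_c(v)$ for all $c\ge u$. In particular, the smaller end of each edge remains the smaller end.

\begin{example}
Let $F$ be the path $1\to3\to2\to5\to4\to6$, which has two consecutive instances of $1324$. Its pivots are $4$ and $2$, with $B(4)=\{5,6\}$ and $B(2)=\{3,5\}$. Thus $\pi_4=\pi_3=123465$ and $\pi_2=\pi_1=126435$. The five edges become
\[1\to6,\qquad 6\to2,\qquad 2\to3,\qquad 6\to4,\qquad 4\to5.\]
The tree $\Phi(F)$ is not a path. Its two consecutive instances of $1423$ are $1,6,2,3$ and $1,6,4,5$.
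\end{example}

From now on, $p'$, $B'(c)$, and $\pi'_c$ denote the objects associated with $\Phi(F)$.

\begin{lemma}\label{lem:phi}
The directed graph $\Phi(F)$ is a forest on $[n]$ with the same pivots as $F$. For each pivot $c$, we have $B'(c)=\pi_c(B(c))$ and $p'(c)=\pi_c(p(c))$.
\end{lemma}

\begin{proof}
For $1\le c\le n+1$, form $G_c$ from $F$ by replacing $v$ with $\pi_{\max(u,c)}(v)$ in each edge with ends $u<v$. Then $G_{n+1}=F$ and $G_1=\Phi(F)$. Suppose that $G_{c+1}$ is a forest with the same pivots as $F$. If $c$ is not a pivot, then $G_c=G_{c+1}$. If $c$ is a pivot, then its larger neighbors in $G_{c+1}$ form the set $\pi_{c+1}(B(c))$. The permutation $s=\pi_c\circ\pi_{c+1}^{-1}$ fixes every vertex outside this set, and switching $G_{c+1}$ at $c$ by $s$ gives $G_c$. The first statement now follows from Lemma~\ref{lem:switch} by downward induction. The second is Definition~\ref{def:phi} applied to the edges with smaller end $c$.
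\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:consecutive} and~\ref{thm:involution}]
By Lemma~\ref{lem:phi}, the forests $F$ and $\Phi(F)$ have the same pivots. For each pivot $c$, the map $\pi_c$ restricts to an order-reversing bijection $B(c)\to B'(c)$ that takes $p(c)$ to $p'(c)$. So $\Phi$ exchanges the two numbers in \eqref{eq:counts}.

It remains to show that $\Phi$ is an involution. We prove that $\pi'_c=\pi_c^{-1}$ by downward induction, the case $c=n+1$ being clear. For every $c\in[n]$ we have $B'(c)=\pi_c(B(c))=\pi_{c+1}(B(c))$. Outside this set, $\pi_c^{-1}$ agrees with $\pi_{c+1}^{-1}=\pi'_{c+1}$. On this set, $\pi_c^{-1}$ is decreasing. These two properties characterize the permutation $\pi'_c$, which completes the induction. A second application of $\Phi$ therefore returns the edge with ends $u<\pi_u(v)$ to the edge with ends $u<v$, so $\Phi(\Phi(F))=F$.

This proves Theorem~\ref{thm:involution}, and summing over $c$ gives Theorem~\ref{thm:consecutive}.
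\end{proof}

\section{Future work}
Theorem~\ref{thm:involution} shows that the numbers of consecutive instances of $1324$ and $1423$ have a symmetric joint distribution. We have not attempted to treat the longer patterns found by Ren in the same way.

\begin{question}
Which pairs of equivalent consecutive patterns from \cite{ren} have a symmetric joint distribution over the forests on $[n]$? Can their equivalence be proved by a version of the switch?
\end{question}

\end{document}
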